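# A logarithmic Sobolev inequality for plurisubharmonic actions and the large N limit of orthogonal matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measure $e^{-V}$ on $\mathbb C^n$ which is invariant under a global phase, and whose *complex* Hessian lies between two positive constants, is shown to satisfy a logarithmic Sobolev inequality with a constant independent of $n$. No convexity is assumed. The proof uses the Calabi–Yau theorem on projective space. It is deduced that the large $N$ free energy of an orthogonal matrix integral is half that of its unitary counterpart for every phase-invariant plurisubharmonic action, at every coupling, with any number of matrices and arbitrary bounded real sources.

## 1. Introduction

Integrals such as
$$\int \prod_i DO_i\; e^{-NS(O)}\ ,\qquad \int\prod_i DU_i\; e^{-2NS(U)} \tag{1}$$
over orthogonal and unitary groups often have free energies in the ratio $1/2$ when $N$ is large. Zuber [1] derived this rule for the external field integral and the HCIZ integral, tested it for non-normal sources, and asked for a general reason behind it. Proofs are available for integrals that reduce to eigenvalues and at small coupling, and convex actions can be treated by diffusion methods (see the historical remarks in section 4). The aim here is to prove the rule for a large class of actions which need have none of these properties.

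A function $V$ on $\mathbb C^n$ is called *circular* if $V(e^{i\theta}z)=V(z)$. Its Levi form is
$$\mathcal L_V(\xi)=\sum_{j,k}\frac{\partial^2V}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k=\tfrac14\big(\operatorname{Hess}V(\xi,\xi)+\operatorname{Hess}V(i\xi,i\xi)\big),$$
and $V$ is *plurisubharmonic* (psh) if $\mathcal L_V\ge0$. This is much weaker than convexity: the squared modulus of any holomorphic polynomial is psh. The first result is a complex version of the Bakry–Émery criterion.

**Theorem 1.** *For each $\kappa\ge1$ there is a constant $C(\kappa)$ with the following property. Let $n\ge1$ and $a>0$, and let $V$ be smooth and circular on $\mathbb C^n$, with $a|\xi|^2\le\mathcal L_V(\xi)\le\kappa a|\xi|^2$ everywhere. Then the probability measure $\mu\propto e^{-V}dz$ satisfies*
$$\int f^2\log f^2\,d\mu\le\frac{C(\kappa)}{a}\int|\nabla f|^2d\mu \tag{2}$$
*for all smooth $f$, circular or not, with $\int f^2d\mu=1$.*

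Now let $Z=(Z_1,\dots,Z_d)$ be $N\times N$ matrices. Let $A$ be a finite family of real $N\times N$ *sources*, with operator norms bounded uniformly in $N$. An *action* is a function $S=\operatorname{Re}\operatorname{Tr}P(Z,Z^\dagger,A,A^t)$, where $P$ is a fixed noncommutative polynomial with real coefficients. Write $|Z|^2=\sum_i\operatorname{Tr}Z_i^\dagger Z_i$, and let $\mathcal B$ be the ball where all operator norms $\|Z_i\|$ are at most 1.

The upper left $N\times N$ block of a matrix is denoted by a hat. The block of a Haar matrix of ${\rm O}(2N+1)$, resp. ${\rm U}(2N)$, is uniformly distributed in the real, resp. complex, unit ball [2]. We therefore consider
$$F^{(\rm O)}_N=\frac1{N^2}\log\int_{{\rm O}(2N+1)^d}\!\!DO\;e^{-NS(\hat O)},\qquad F^{(\rm U)}_N=\frac1{N^2}\log\int_{{\rm U}(2N)^d}\!\!DU\;e^{-2NS(\hat U)} .$$

**Theorem 2.** *Let the action $S$ be circular and psh on $\mathcal B$ for every $N$.*

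*(i) As $N\to\infty$,*
$$F^{(\rm O)}_N-\tfrac12F^{(\rm U)}_N\longrightarrow0 . \tag{3}$$

*(ii) If the normalized traces of all words in $A,A^t$ converge, then $F_N^{(\rm O)}$ converges, and its limit depends on the sources only through the limits of these traces.*

*(iii) Suppose that $\mathcal L_S(H)\ge a|H|^2$ on $\mathcal B$, with $a>0$ independent of $N$. Let $Q$ be any circular action, $\langle Q\rangle_{\rm U}$ its mean in the unitary ensemble, and $\epsilon>0$. In either ensemble, the probability that $|Q-\langle Q\rangle_{\rm U}|>\epsilon N$ is at most $e^{-cN^2}$ for some $c>0$ and all large $N$.*

The hypothesis is unchanged when $S$ is multiplied by any coupling $\lambda>0$. It holds for
$$S=\sum_j\operatorname{Tr}R_j^\dagger R_j \tag{4}$$
whenever each $R_j$ is a real polynomial in $Z,A,A^t$, homogeneous in $Z$. Examples are:

- the commutator action $\lambda\sum_{i<j}|[Z_i,Z_j]|^2$;
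- sums of plaquette terms $\lambda|Z_1Z_2-Z_3Z_4|^2$ on a finite lattice of any dimension;
- $\lambda\sum_b|Z_1A_bZ_2|^2$, with arbitrary non-normal sources $A_b$.

Section 2 contains the proof of Theorem 1. Section 3 shows that an inequality (2) for a complex ensemble forces the real ensemble to have the same planar limit. This gives Theorem 2, and also its analogue for Gaussian integrals with the actions (4). Two approximation arguments are left to the appendices.

## 2. The inequality (2)

By rescaling we take $a=1$, and we normalize $V(0)=0$. Replacing $V(z)$ by $V(z)+|w|^2$, with extra complex variables $w$, we may assume $n\ge4\kappa^4$. In this section, constants depend only on $\kappa$.

The idea is to show that $\mu$ is a Lipschitz image of a measure with positive Bakry–Émery curvature.

### 2.1. The angular measure

Put $v(s,z)=V(e^sz)$ for real $s$, and $\partial_\xi=\sum_j\xi_j\,\partial/\partial z_j$. Since $V(e^{s+i\theta}z)$ does not depend on $\theta$,
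$$v_{ss}=4e^{2s}\mathcal L(z,z),\qquad \partial_\xi v_s=2e^{2s}\mathcal L(\xi,z), \tag{5}$$
where $\mathcal L(\cdot,\cdot)$ is the polarized Levi form of $V$ at $e^sz$. For $|z|=1$, integration from $s=-\infty$ gives
$$4e^{2s}\le v_{ss}\le4\kappa e^{2s},\qquad 2e^{2s}\le v_s\le2\kappa e^{2s},\qquad e^{2s}\le v\le\kappa e^{2s}. \tag{6}$$

In particular $V$ grows quadratically. Convolution with a narrow radial bump preserves the hypotheses and makes all derivatives grow at most polynomially. It changes $V$ by a uniformly small amount, because $\Delta V$ is bounded. We may therefore differentiate freely under the integrals below.

For $z\ne0$ define
$$e^{-\Phi(z)}=\int_{\mathbb R}e^{2ns-v(s,z)}\,ds,\qquad\text{so that}\qquad \Phi(tz)=\Phi(z)+n\log|t|^2\quad(t\in\mathbb C^*).$$
Write $z=e^sx$ with $|x|=1$. Under $\mu$, the direction $x$ has law $\varpi\propto e^{-\Phi(x)}dx$ on $S^{2n-1}$. Given $x$, the variable $s$ has density $p_x(s)\propto e^{2ns-v(s,x)}$; brackets will denote averages against $p_x$. Since $\langle v_s\rangle=2n$, (6) gives
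$$n/\kappa\le\langle e^{2s}\rangle\le n,\qquad \max_{S^{2n-1}}\Phi-\min_{S^{2n-1}}\Phi\le n\log\kappa . \tag{7}$$

Differentiating twice at $x$, we find
$$\mathcal L_\Phi(\xi)=\langle e^{2s}\mathcal L(\xi,\xi)\rangle-\big\langle|\partial_\xi v-\langle\partial_\xi v\rangle|^2\big\rangle .$$
The one-dimensional Brascamp–Lieb inequality $\operatorname{Var}u\le\langle|u_s|^2/v_{ss}\rangle$ [3] and (5) bound the last term by $\langle e^{2s}|\mathcal L(\xi,x)|^2/\mathcal L(x,x)\rangle$. Hence
$$\big\langle e^{2s}\min_{t\in\mathbb C}\mathcal L(\xi+tx,\xi+tx)\big\rangle\le\mathcal L_\Phi(\xi)\le\langle e^{2s}\mathcal L(\xi,\xi)\rangle .$$
By (7), for $\xi$ orthogonal to the complex line $\mathbb Cx$,
$$\frac n\kappa|\xi|^2\le\mathcal L_\Phi(\xi)\le n\kappa|\xi|^2 . \tag{8}$$

### 2.2. A new metric on projective space

Let $m=n-1$, and let $g=\partial\bar\partial\log|z|^2$ be the Fubini–Study metric on $\mathbb {CP}^m$. In a unitary frame its curvature components are $R_{i\bar i1\bar1}=1+\delta_{i1}$, and its Ricci form is $ng$.

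The function $\phi=-\Phi+n\log|z|^2+{\rm const}$ descends to $\mathbb{CP}^m$. Choose the constant so that $e^\phi$ has mean 1. Then $|\phi|\le n\log\kappa$ by (7). Yau's theorem [4] provides a smooth real function $\psi$ such that
$$g'=g+\partial\bar\partial\psi>0,\qquad \det g'=e^\phi\det g .$$
The Ricci form of $g'$ is $\rho=ng-\partial\bar\partial\phi=\partial\bar\partial\Phi$, so (8) reads
$$(n/\kappa)\,g\le\rho\le n\kappa\,g . \tag{9}$$

The main step is to compare $g'$ with $g$ uniformly in the dimension:
$$\ell\,g\le g'\le\Lambda\,g,\qquad \Lambda=2\kappa^3,\qquad \ell=(4\kappa)^{-1}(\kappa\Lambda)^{-2\kappa}. \tag{10}$$

*Proof.* Take a point and a direction where the ratio $g'/g$ attains its global maximum or its global minimum. Choose there a $g$-unitary frame which diagonalizes $g'$, with eigenvalues $\lambda_1,\dots,\lambda_m$, the extremal direction being $e_1$. Extend $e_1$ to a local holomorphic vector field $X$. Its first derivatives at the point may be chosen freely.

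Let $\Delta'=\sum_i\lambda_i^{-1}\partial_i\bar\partial_i$ at that point, and let $\nabla,\nabla'$ be the connections of $g,g'$. Bochner's formula for the two metrics gives
$$\Delta'|X|_{g'}^2=\sum_i\frac{|\nabla'_iX|^2_{g'}}{\lambda_i}-\rho_{1\bar1},\qquad \Delta'|X|_g^2=\sum_i\frac{|\nabla_iX|_g^2-(1+\delta_{i1})}{\lambda_i}.$$
The function $|X|^2_{g'}-\lambda_1|X|^2_g$ has a maximum, resp. a minimum, at the point.

At the maximum, choose $\nabla X=0$. This gives
$$\lambda_1\sum_i\lambda_i^{-1}\le\rho_{1\bar1}\le n\kappa .$$
The arithmetic–geometric mean inequality gives $\sum_i\lambda_i^{-1}\ge me^{-\phi/m}\ge m\kappa^{-2}$, since $n\le2m$. Hence $\lambda_1\le2\kappa^3$.

At the minimum, choose instead $\nabla'X=0$. This gives
$$1+\sum_i\frac{\lambda_1}{\lambda_i}\ge\rho_{1\bar1}\ge\frac n\kappa .$$
Let $k$ be the number of eigenvalues not exceeding $4\kappa\lambda_1$. Every term of the sum is at most 1, so the sum is at most $k+n/(4\kappa)$. As $n\ge4\kappa$, it follows that $k\ge n/(2\kappa)$. If $4\kappa\lambda_1<1$, the upper bound just proved yields
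$$\kappa^{-n}\le e^\phi=\prod_i\lambda_i\le(4\kappa\lambda_1)^{n/(2\kappa)}\Lambda^n .$$
In all cases $\lambda_1\ge\ell$. ∎

We also need
$$|d\psi|_g\le C. \tag{11}$$
To see this, restrict $\psi$ to a projective line, which is a round two-sphere of fixed radius. Its Laplacian there is bounded by (10), so Green's formula bounds its gradient. Every tangent vector is tangent to some line, and (11) follows.

### 2.3. The cone

Regard $g$ and $g'$ as Riemannian metrics. The round metric of $S^{2n-1}$ is $\eta^2+g$, with $\eta=\operatorname{Im}\sum_j\bar z_jdz_j$. Set
$$\eta'=\eta+\operatorname{Im}\partial\psi,\qquad h=\eta'^2+g' .$$
By (10) and (11), $h$ lies between two constant multiples of the round metric. Its normalized volume is $\varpi$.

The form $d\eta'$ is twice the Kähler form of $g'$, so $h$ is Sasakian. Its Ricci tensor therefore equals $2m$ on the unit vertical vector, has no mixed components, and equals $2\rho-2g'$ on $\ker\eta'$ [5, §7.3]. Since $n\ge2\kappa\Lambda$, (9) and (10) give $\operatorname{Ric}_h\ge n(\kappa\Lambda)^{-1}h$. The metric $h_0=h/(2\kappa\Lambda)$ thus satisfies $\operatorname{Ric}\ge(2n-2)h_0$.

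We use two known facts.

- The metric cone over a compact $(D-1)$-manifold with $\operatorname{Ric}\ge D-2$ satisfies the curvature condition ${\rm CD}(0,D)$, vertex included [6].
- Weighting such a space by $e^{-u}$, where $u$ is $K$-convex along geodesics, gives ${\rm CD}(K,\infty)$. For $K>0$ this implies the logarithmic Sobolev inequality with constant $2/K$ [7].

Apply them to the cone $dr^2+r^2h_0$, with $D=2n$, $u=r^2$ and $K=2$. This cone metric is comparable to the Euclidean metric of $\mathbb C^n$. Hence the probability measure
$$\nu\propto e^{-r^2}r^{2n-1}dr\,d\varpi(x)$$
satisfies (2) for the Euclidean gradient, with a constant depending only on $\kappa$.

### 2.4. The radial variable

Under $\nu$, the variable $s=\log r$ has density $p_0\propto\exp(2ns-e^{2s})$. Let $\tau(\cdot,x)$ be the increasing map carrying $p_0$ to $p_x$. Then $e^sx\mapsto e^{\tau(s,x)}x$ carries $\nu$ to $\mu$. We claim that
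$$s-\tfrac12\log\kappa\le\tau\le s,\qquad \tau_s\le\sqrt\kappa,\qquad |\nabla_x\tau|\le\kappa . \tag{12}$$

By (6), the ratio $p_x/p_0$ is nonincreasing, and the ratio of $p_x$ to $\exp(2ns-\kappa e^{2s})$ is nondecreasing. The resulting order of the quantiles is the first claim.

For the second, let $j(u)$ and $j_0(u)$ be the values of $p_x$ and $p_0$ at their $u$-quantiles $\tau$ and $s$. Both vanish at $u=0$ and $u=1$, and $\tau_s=j_0/j$. Put $b=4e^{2s}/\kappa$ and $j_1=j_0/\sqrt\kappa$. Differentiation in $u$ gives
$$j_1''=-b/j_1,\qquad j''=-v_{ss}(\tau,x)/j\le-b/j ,$$
where the inequality uses (6) and the first claim. At a positive maximum of $j_1-j$ we would have $(j_1-j)''>0$, which is impossible. So $j_1\le j$, that is, $\tau_s\le\sqrt\kappa$.

For the third, let a dot denote the derivative in $x$ along a unit vector tangent to the sphere. Differentiating $\int_{-\infty}^\tau p_x=u$, and integrating $p_x'=(2n-v_s)p_x$, we obtain
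$$p_x(\tau)\,\dot\tau=-\operatorname{Cov}(\mathbf 1_{(\tau,\infty)},\dot v),\qquad p_x(\tau)=\operatorname{Cov}(\mathbf 1_{(\tau,\infty)},v_s).$$
By (5) and (6), $|\dot v_s|\le4\kappa e^{2s}\le\kappa v_{ss}$. Both functions $\kappa v_s\pm\dot v$ are therefore nondecreasing in $s$, and their covariances with $\mathbf 1_{(\tau,\infty)}$ are nonnegative. This gives $|\dot\tau|\le\kappa$.

By (12), the map carrying $\nu$ to $\mu$ is Lipschitz, with constant at most $1+\kappa+\sqrt\kappa$. Inequality (2) passes from $\nu$ to $\mu$, and Theorem 1 is proved. ∎

## 3. The orthogonal integrals

### 3.1. Notations. Regular functions

We write $\beta=1$ for real and $\beta=2$ for complex matrices. Gradients refer to the norm $|Z|$. From now on, constants are independent of $N$. Put
$$\tilde Z_i=\begin{pmatrix}0&Z_i\\Z_i^\dagger&0\end{pmatrix}.$$
A function $W(Z)$ is called *regular* if it is the real part of the trace of a fixed real polynomial in $A$, $A^t$ and the blocks of finitely many matrices $f(\tilde Z_i)$, with real $f\in C_c^\infty(\mathbb R)$.

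Write $f(X)=\int\hat f(t)e^{itX}dt$, and use Duhamel's formula
$$D(e^{itX})[H]=it\int_0^1e^{iutX}He^{i(1-u)tX}du .$$
It shows that $Df(X)$ is bounded in both the operator and the Hilbert–Schmidt norms, and that $D^2f(X)[H,H']$ has trace norm at most $C|H||H'|$. For regular $W$ we obtain:

- (R1) $|W|\le CN$, the components of $\nabla W$ are bounded in operator norm, and $\operatorname{Hess}W$ is bounded.
- (R2) On each ball $r\mathcal B$, uniformly in $N$, the components of $\nabla W$ can be approximated in operator norm by polynomials, and $W/N$ by normalized traces of polynomials. For this, truncate the $t$-integrals and the exponential series.
- (R3) $W(\bar Z)=W(Z)$, so $\nabla W$ is real at real points.

We shall also use a consequence of Hörmander's $\bar\partial$-estimate [8, 9]. Let $V$ be circular and strictly psh on a convex circular domain, and let $f$ be real and circular. For the probability measure proportional to $e^{-V}$ on that domain,
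$$\operatorname{Var}f\le\big\langle|\bar\partial f|^2_{\mathcal L_V^{-1}}\big\rangle . \tag{13}$$
Indeed, circular holomorphic functions are constant, so $f-\langle f\rangle$ is the solution of $\bar\partial u=\bar\partial f$ of least norm.

### 3.2. From complex to real matrices

The next statement involves no plurisubharmonicity.

**Proposition.** *Let $V=c|Z|^2+V_1$, with $c>0$ and $V_1$ regular, and let $\mu_\beta\propto e^{-\beta NV}dZ$. Assume that $\mu_2$ satisfies the logarithmic Sobolev inequality with constant $C/N$. Then for every regular $W$,*
$$\mu_1(W/N)-\mu_2(W/N)\longrightarrow0 .$$
*If the normalized traces of words in the sources converge, both terms converge, to a value determined by the limits of these traces.*

*Proof.* Consider the Langevin equations
$$dZ^\beta_t=-\nabla V(Z_t^\beta)\,dt+dB^\beta_t ,$$
where the entries of $B^\beta_t$ are independent real or complex Brownian motions of mean square $2t/N$. By (R3), the real drift is the restriction of the complex one. The invariant measure is $\mu_\beta$.

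Solve the stationary equation by variation of constants, treating $\nabla V_1$ as a forcing term. By (R1), $\mu_\beta$ is then the law of a Gaussian tuple plus a tuple of bounded operator norm (compare [10]). In particular $\mu_\beta(|Z|^2)\le CN$, and some fixed ball $r\mathcal B$ has probability tending to 1.

*Long times.* Start the complex process from any law with $\mathbb E|Z_0|^2\le CN$. Let $\mathcal H_t$ be the relative entropy of its law at time $t$ with respect to $\mu_2$. Since $\operatorname{Hess}V$ is bounded, the regularization inequality of [11, Lemma 4.2] bounds $\mathcal H_1$ by $CN$ times the squared Wasserstein distance from the initial law to $\mu_2$. Thus $\mathcal H_1\le CN^2$.

The logarithmic Sobolev inequality has two standard consequences [3]. First, $\mathcal H_T\le CN^2e^{-2c'T}$ for $T\ge1$, with $c'>0$. Second, since $W/N$ has Lipschitz constant $CN^{-1/2}$,
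$$\log\mu_2\big(e^{t(W/N-\mu_2(W/N))}\big)\le Ct^2/N^2\qquad(t\in\mathbb R).$$
The variational formula for the entropy combines them into
$$\big|\mathbb E\,W(Z^2_T)/N-\mu_2(W/N)\big|\le C\sqrt{\mathcal H_T}/N\le Ce^{-c'T}. \tag{14}$$

*Fixed times.* Start both processes from the same real $Z_0$, of law $\mu_1$. We claim that for fixed $T$,
$$\mathbb E\,W(Z_T^1)/N-\mathbb E\,W(Z_T^2)/N\longrightarrow0 . \tag{15}$$
Replace each process by its Euler scheme with $k$ steps. The drift is Lipschitz, so Gronwall's lemma bounds the mean square error by $C_TN/k$. This changes each expectation in (15) by at most $C_Tk^{-1/2}$.

Fix $k$. With probability tending to 1, the matrices $Z_0$ and the $k$ increments $\Delta B$ lie in a fixed operator norm ball. All the iterates then do so too. By (R2), the final value of $W/N$ is approximated to any prescribed accuracy by the normalized trace of one polynomial in $Z_0$, $A$, the $\Delta B$ and their adjoints. This polynomial is the same for both values of $\beta$.

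Condition on $Z_0$ and apply Wick's theorem. Contractions of $\Delta B$ with $\Delta B^\dagger$ are identical in the two cases. The real case also allows contractions of $\Delta B$ with $\Delta B$, and of $\Delta B^\dagger$ with $\Delta B^\dagger$. A pairing containing one of these produces a non-orientable surface, of Euler characteristic at most 1, and so contributes $O(1/N)$. This proves (15).

The real process is stationary, so the first term of (15) is $\mu_1(W/N)$. Combine (14) and (15), and let $N\to\infty$ and then $T\to\infty$. This gives the first assertion.

For the second, start the complex process from $Z_0=0$. The same Wick expansion shows that $\mathbb E\,W(Z_T^2)/N$ converges for each $T$, to a value determined by the limiting traces. We conclude by (14), which is uniform in $N$. ∎

### 3.3. Proof of Theorem 2

Let $J_\beta(S)=\int_{\mathcal B}e^{-\beta NS}dZ$. For $\beta=1$ and $2$ respectively, $F_N^{(\rm O)}$ and $\frac12F_N^{(\rm U)}$ are equal to
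$$f_\beta=\frac1{\beta N^2}\log\frac{J_\beta(S)}{J_\beta(0)} .$$

For each small $\delta>0$, Appendix A constructs circular potentials $V^u=V^0+uW$, $0\le u\le1$, defined on all matrices. They have the form required in the Proposition, $W$ is regular, and
$$\tfrac\delta2|H|^2\le\mathcal L_{V^u}(H)\le C_\delta|H|^2 , \tag{16}$$
$$\Big|\log\int e^{-\beta NV^u}dZ-\log J_\beta(uS)\Big|\le C\delta N^2 , \tag{17}$$
where the constant in (17) does not depend on $\delta$.

Let $\mu^u_\beta\propto e^{-\beta NV^u}dZ$. By (17),
$$f_\beta=-\int_0^1\mu_\beta^u(W/N)\,du+O(\delta).$$
By (16), Theorem 1 applies to $2NV^u$ on $\mathbb C^{dN^2}$, with $a=N\delta$ and with $\kappa$ independent of $N$. So the Proposition applies for each $u$. Dominated convergence, followed by $\delta\to0$, gives (i) and (ii).

For (iii), set $G_\beta(t)=(\beta N^2)^{-1}\log\langle e^{\beta NtQ}\rangle_\beta$, the average being taken in the ensemble with action $S$. For $|t|$ less than some fixed $t_0>0$, the action $S-tQ$ has Levi form at least $a|H|^2/2$ on $\mathcal B$. Part (i) then gives $G_1(t)-G_2(t)\to0$, and (13) gives $G_2''(t)\le C$. Therefore
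$$G_\beta(t)\le t\langle Q\rangle_{\rm U}/N+Ct^2+o(1)$$
for both values of $\beta$. Markov's inequality, with small $t$ of either sign, completes the proof. ∎

### 3.4. The Gaussian case

For sums of squares, no bound on the matrices is needed.

**Theorem 3.** *Let $S$ be of the form (4), and let $\gamma_\beta\propto e^{-\beta N|Z|^2}dZ$ be the Gaussian probability measure. Then*
$$\frac1{N^2}\log\int e^{-NS}d\gamma_1-\frac1{2N^2}\log\int e^{-2NS}d\gamma_2\longrightarrow0 ,$$
*and both terms converge under the assumption of Theorem 2(ii).*

The reduction to Theorem 2 is carried out in Appendix B.

## 4. Concluding remarks

- *Why the function is universal.* Over finite times, the real and complex Langevin equations differ only by non-orientable diagrams. If the complex process forgets its initial condition at a rate independent of $N$, the two equilibria must then coincide. Positivity is needed only on the complex side, where Theorem 1 supplies it. The factor $\frac12$ is the ratio of inverse temperatures which makes the two noises equally strong.

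- *Circular symmetry cannot be dropped from Theorem 2.* Take the psh action
$$S=\lambda\Big(|4Z^2+1|^2+\sum_{j=1}^{33}|[Z,Y_j]|^2\Big).$$
Restricting to $\|Z-i/2\|\le\lambda^{-1/2}$ gives $F_N^{(\rm U)}\ge-\log\lambda-C$. For real $Z$, either the first term of $S$ exceeds $\lambda N/4$, or $\operatorname{Tr}Z^2\le-N/8$. In the second case
$$\operatorname{Tr}({\rm ad}_Z^2)=2N\operatorname{Tr}Z^2-2(\operatorname{Tr}Z)^2\le-N^2/4 .$$
As $\|{\rm ad}_Z\|\le2$, at least $N^2/32$ singular values of ${\rm ad}_Z$ are then at least $8^{-1/2}$. The uniform measure on the ball is at most $e^{CN^2}$ times a Gaussian measure, so each $Y_j$ contributes a factor at most $e^{CN^2}\lambda^{-N^2/64}$. For large $\lambda$ we get $F_N^{(\rm O)}\le-\frac{33}{64}\log\lambda+C$, and (3) fails.

- *The upper bound in Theorem 1 is also needed.* For $V=|z|^2+M|z_1z_2|^2$ on $\mathbb C^2$, the density of $z_1$ is proportional to $e^{-|z_1|^2}/(1+M|z_1|^2)$. A smoothed indicator of $\{|z_1|>1\}$ shows that the constant in (2) grows at least like $\log\log M$. The dependence on $\kappa$ obtained from (10) is presumably far from optimal.

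- *What is not covered.* The generic HCIZ integral of [1], with both matrices fixed, is not of the form treated here. Nothing is claimed about it at large coupling.

- *Historical remarks.* For symmetric sources, the rule for the HCIZ integral follows from the work of Guionnet and Zeitouni [12]. Collins, Guionnet and Maurel-Segala [13] proved it for general polynomial actions at small coupling. The use of Langevin dynamics to identify a planar limit follows Guionnet and Shlyakhtenko [14], who treated convex actions. Some non-convex models at low temperature were studied in [15].

  The principle that circular psh functions behave like convex ones is due to Berndtsson [16], and section 2.1 is a quantitative case of his theorem. The variance inequality (13) underlies Cordero-Erausquin's approach to it [9]. That inequality concerns circular functions only, and a spectral gap does not give (14) from an initial entropy of order $N^2$.

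  The two differential inequalities of section 2.2 are of the kind introduced by Aubin, Yau and Lu [17, 4]. The idea of obtaining functional inequalities from the solution of a Monge–Ampère equation comes, in the real log-concave setting, from Caffarelli, Kolesnikov and Klartag [18]. To my knowledge, the bounds (10), Theorem 1 and their application to orthogonal integrals are new.

## Appendix A. Smoothing the boundary of the ball

Fix $0<\delta<1/8$ and put $r=1-2\delta$. Choose an odd function $\pi\in C_c^\infty(\mathbb R)$ with $|\pi|\le1$, nondecreasing on $[-1,1]$, and equal to $x$ for $|x|\le1-\delta$. Let $\Pi(Z)_i$ be the upper right block of $\pi(\tilde Z_i)$. The map $\Pi$ takes values in $\mathcal B$ and commutes with phases, so $W=S\circ\Pi$ is regular and circular.

Choose a smooth even function $\theta$, nondecreasing on $\mathbb R_+$, equal to 0 for $|x|\le1-4\delta$ and to 1 for $|x|\ge1-3\delta$. Define $p$ by $p(0)=0$ and $p'(x)=2x\theta(x)$. Set
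$$V^u=uW+\delta|Z|^2+K\sum_i\operatorname{Tr}p(\tilde Z_i),$$
where $K$ will be taken large depending on $\delta$. Since $p(x)-x^2$ is constant for large $|x|$, $V^u$ is $(\delta+2K)|Z|^2$ plus a regular function. The upper bound in (16) follows from (R1).

*The lower bound in (16).* Let $E_i$ be the spectral projection of $\tilde Z_i$ on $\{|x|>r\}$. It is block diagonal. Split a direction as $H=H'+H''$, where $\tilde H_i'=(1-E_i)\tilde H_i(1-E_i)$. This splitting is orthogonal and complex linear.

For small $t$ we have $\Pi(Z+tH')=\Pi(Z)+tH'$. The bounds of section 3.1 therefore give
$$|D\Pi[H]-H|\le C_\delta|H''|,\qquad \|D^2\Pi[H,H]\|_1\le C_\delta|H||H''| ,$$
where $\|\cdot\|_1$ is the trace norm. On $\mathcal B$, the action $S$ is psh, its Hessian is bounded, and its gradient is bounded in operator norm. The chain rule, applied to $H$ and $iH$, yields
$$\mathcal L_W(H)\ge-C_\delta|H||H''| .$$

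In an eigenbasis of $\tilde Z_i$, with eigenvalues $x_j$, the Hessian of $\operatorname{Tr}p(\tilde Z_i)$ is
$$\sum_{j,k}\frac{p'(x_j)-p'(x_k)}{x_j-x_k}\,|(\tilde H_i)_{jk}|^2 .$$
All these quotients are nonnegative, and they are at least 1 when $|x_j|>r$ or $|x_k|>r$. Hence
$$\mathcal L_{V^u}(H)\ge\delta|H|^2-C_\delta|H||H''|+K|H''|^2 ,$$
which gives (16) for large $K$.

*Proof of (17).* On $(1-4\delta)\mathcal B$ we have $V^u=uS+\delta|Z|^2$. Restricting to this ball and rescaling gives
$$\int e^{-\beta NV^u}dZ\ge e^{-C\delta N^2}J_\beta(uS).$$

For the converse, recall that in terms of singular values, Lebesgue measure has density proportional to $\prod_{j<k}|\sigma_j^2-\sigma_k^2|^\beta\prod_j\sigma_j^{\beta-1}$. Let $\chi$ be increasing and concave, with $\chi(0)=0$ and $0<\chi'\le1$. Let $\mathcal T$ apply $\chi$ to all the singular values of the $Z_i$, keeping the singular vectors. For $\sigma>\sigma'$,
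$$\frac{\chi(\sigma)\pm\chi(\sigma')}{\sigma\pm\sigma'}\ge\chi'(\sigma),$$
and consequently
$$\operatorname{Jac}\mathcal T\ge\prod_\sigma\chi'(\sigma)^{2\beta N}. \tag{18}$$

Take $\chi(\sigma)=\sigma$ for $\sigma\le r$, and $\chi(\sigma)=1-2\delta e^{-(\sigma-r)/(2\delta)}$ for $\sigma>r$. Then $\mathcal T$ is a bijection onto the interior of $\mathcal B$. Let $\Sigma$ be the sum of the singular values exceeding $r$. By (18), (R1) and the definition of $p$,
$$\operatorname{Jac}\mathcal T\ge e^{-C_\delta N\Sigma},\qquad |W(Z)-W(\mathcal TZ)|\le C_\delta\Sigma,\qquad \sum_i\operatorname{Tr}p(\tilde Z_i)\ge c_\delta\Sigma ,$$
with $c_\delta>0$. For large $K$ it follows that
$$e^{-\beta NV^u(Z)}\le e^{-\beta NuW(\mathcal TZ)}\operatorname{Jac}\mathcal T(Z).$$
On $\mathcal B$ we have $|W-S|\le C\delta N$, with $C$ independent of $\delta$. Integrating the last inequality completes the proof of (17). ∎

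## Appendix B. Proof of Theorem 3

For a function $Y\ge0$ and $r\le\infty$, put
$$\Gamma_\beta(Y,r)=\frac1{\beta N^2}\log\int_{r\mathcal B}e^{-\beta NY}d\gamma_\beta .$$
The sign $\simeq$ will mean that the difference tends to 0 as $N\to\infty$.

*A norm bound in the complex case.* Let $Y\ge0$ be smooth, circular and psh, and let $\mu\propto e^{-2NY}\gamma_2$. For unit vectors $e,e'$, put $q=2N|e^\dagger Z_ie'|^2$, and let $\mu_t\propto e^{(1-t)q}\mu$ for $t>0$.

Inequality (13) gives $\operatorname{Var}_{\mu_t}q\le\mu_t(q)/t$. Thus $t\mu_t(q)$ is nondecreasing. By Laplace's method it tends to 1 as $t\to\infty$, so $\mu_t(q)\le1/t$. Integrating from $1/2$ to 1 gives $\mu(e^{q/2})\le2$.

A union bound over nets of unit vectors now shows that $\mu(r_*\mathcal B)\ge1/2$, for some $r_*$ depending only on $d$. Enlarge $r_*$ so that also $\gamma_1(r_*\mathcal B)\ge1/2$. For $r_*\le r\le\infty$ we then have
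$$\Gamma_2(Y,r)\simeq\Gamma_2(Y,r_*),\qquad \Gamma_\beta(0,r)\simeq0 . \tag{19}$$

*Comparison on a ball.* For $M\ge1$ define
$$S_M=M\sum_j\log\det(1+R_j^\dagger R_j/M).$$
This function is circular. It is psh because each determinant is a sum of squared moduli of holomorphic minors. Moreover $0\le S_M\le S$ everywhere, and $S-S_M\le CN/M$ on $r_*\mathcal B$.

Fix a finite $r\ge r_*$. Apply Theorem 2, rescaled to $r\mathcal B$, to $|Z|^2+Y$ and to $|Z|^2$, and use (19). This gives
$$\Gamma_1(Y,r)\simeq\Gamma_2(Y,r)\qquad\text{for }Y=S\text{ and }Y=S_M. \tag{20}$$
For $Y=S_M$, one first approximates $M\log(1+x/M)$ in $C^2$ by polynomials on a bounded interval. The Hessian of the resulting error in the action is uniformly small on $r\mathcal B$, so the term $|Z|^2$ keeps the approximating actions psh.

*Removing the ball in the real case.* Since $\Gamma_1(S,r_*)\ge-C$, the integral defining $\Gamma_1(S_M,\infty)$ may be restricted to $|Z|^2\le C_0N$, for a large fixed $C_0$, at the cost of a factor 2.

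Use the map $\mathcal T$ of Appendix A, now with $\chi(\sigma)=\sigma$ for $\sigma\le r-1$ and $\chi(\sigma)=r-e^{-(\sigma-r+1)}$ beyond, where $r\ge2$. It moves at most $CN/r^2$ singular values, and their sum is at most $CN/r$. By (18), its Jacobian is at least $e^{-CN^2/r}$. It does not decrease the Gaussian weight.

The difference $R_j(\mathcal TZ)-R_j(Z)$ has rank at most $CN/r^2$, and $\|R_j(\mathcal TZ)\|$ is bounded by a polynomial in $r$. Interlacing of singular values gives
$$S_M(\mathcal TZ)\le S_M(Z)+C_MNr^{-2}\log r .$$
Hence $\Gamma_1(S_M,\infty)\le\Gamma_1(S_M,r)+C_M/r+o(1)$.

Together with (19) and (20), this gives, up to terms which vanish as $N\to\infty$,
$$\Gamma_2(S,r_*)\simeq\Gamma_1(S,r_*)\le\Gamma_1(S,\infty)\le\Gamma_1(S_M,\infty)\le\Gamma_2(S_M,r_*)+\frac{C_M}r\le\Gamma_2(S,r_*)+\frac CM+\frac{C_M}r .$$
Let $N$, then $r$, then $M$ tend to infinity. We obtain
$$\Gamma_1(S,\infty)\simeq\Gamma_2(S,r_*)\simeq\Gamma_2(S,\infty).$$
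When the normalized traces of words in the sources converge, the middle term converges by Theorem 2 and (19). ∎
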